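\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarksnumbered]{hyperref}

\title{A short proof of rational equivariant rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\im}{im}
\newcommand{\rmod}{\mbox{\rm mod--}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\GMQ}{G \Sp_\mathbb{Q}}
\newcommand{\TMQ}{\mathbb{T} \Sp_\mathbb{Q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
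\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{thm}{Theorem}

\begin{document}

\begin{abstract}
Barnes and Roitzheim showed that the rational $G$-equivariant stable homotopy category is rigid when $G$ is finite, profinite or $S^1$. We give a short proof of their theorem. For $S^1$, which is the difficult case, we use neither the algebraic model nor Massey products. Instead we write the compact generators as cofibres of maps between summands of one non-compact object. In every model, the endomorphisms of this object are quasi-isomorphic to the same triangular $2\times 2$ matrix algebra.
\end{abstract}
\maketitle

\section*{Introduction}

The homotopy category of a stable model category is triangulated, and in general it remembers less than the model category does. It is called \emph{rigid} if it nevertheless determines the model category up to Quillen equivalence. Schwede established this property for the stable homotopy category \cite{Sch07}, and Roitzheim for its $K$-localisation at the prime $2$ \cite{Roi07}. Barnes and Roitzheim \cite{BR14} then treated the category $\GMQ$ of rational $G$-spectra. Our purpose is to give a simpler proof of their result.

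\begin{thm}[\textbf{Rational $G$-equivariant Rigidity Theorem}]\label{main}
Suppose that $G$ is a finite group, a profinite group or $S^1$, and that $\cC$ is a proper, cofibrantly generated, simplicial, stable model category. If $\Ho(\GMQ)$ and $\Ho(\cC)$ are equivalent as triangulated categories, then there is a zig-zag of Quillen equivalences between $\GMQ$ and $\cC$.
\end{thm}

By Morita theory, one has to show that the differential graded (dg) endomorphism category of a set of compact generators is independent of the model, up to quasi-isomorphism. For finite and profinite groups its homology lies in degree zero and the known argument takes a few lines. We include that argument and claim nothing new for it.

The substance of the theorem is the circle group, where the endomorphism category of the usual generators has non-trivial Massey products of every length. The proof in \cite{BR14}, the only one we know of, starts from a triangulated equivalence with the derived category of Greenlees' algebraic model \cite{Gre99}. It then follows Shipley \cite{Shi02}: the Massey products are computed in the algebraic model, shown to be invariant under triangulated equivalences, and used to build a quasi-isomorphism by induction, after a Postnikov modification of the target. Even the starting point is a substantial theorem. As explained in \cite[Section 1]{GS18}, the original proof that Greenlees' equivalence is triangulated is incomplete, and a triangulated equivalence is now obtained from the Quillen equivalences of \cite{GS18} or \cite{BGKS17}.

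We need none of these steps. Let $\cF$ be the family of finite subgroups of $S^1$ and consider the non-compact spectrum
\[
E\cF_+ \vee \Sigma^{-1}\tE\cF .
\]
Up to suspension, each of the usual generators is the cofibre of a single map between summands of this spectrum. Its graded endomorphism ring is
\[
\begin{pmatrix} \cO & M \\ 0 & \Q \end{pmatrix},
\qquad \cO=\prod_{H\in\cF}\Q[c_H],
\]
where $M$ is an $\cO$-module of projective dimension at most one. To identify the endomorphism dga in an arbitrary model, we pick a cycle for each $c_H$ and lift a two-term resolution of $M$. Taking mapping cones then identifies the endomorphism category of the generators. The module $M$ never has to be calculated.

The ingredients have the following history. The spectra of Section \ref{sec:spectra}, the splitting of $E\cF_+$ and the ring $\cO$ are due to Greenlees \cite{Gre99}; we reprove the little that we need. Exchanging a compact generator for a non-compact Koszul dual with polynomial endomorphisms is the method of Greenlees and Shipley for free $G$-spectra \cite{GS11}. In \cite[Section 1]{GS18} they suggest that it should give further uniqueness results, and report that it becomes very complicated with many isotropy groups. The formality argument closest to ours is that of Barnes, Greenlees, K\k{e}dziorek and Shipley \cite[Section 4.1]{BGKS17}, which also concerns $\cO$ and a module over it. That argument starts from a commutative ring $S^1$-spectrum, which an arbitrary model does not provide. Our contribution is to replace this ring spectrum by a single object that is available in every model and from which all the generators can be recovered.

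\subsection*{Organisation}
Section \ref{sec:morita} states the general Morita theory that we use and reduces Theorem \ref{main} to a statement about dg modules. Section \ref{sec:profinite} deals with finite and profinite groups. Section \ref{sec:spectra} contains the calculations for the circle, all of which take place in the homotopy category, and Section \ref{sec:circle} deduces rigidity from them. Section \ref{sec:formality}, which is not part of the proof, relates the argument to a question in \cite{BR14}.

\section{Morita theory for rational stable model categories}\label{sec:morita}

All complexes are rational and homologically graded. Modules over graded rings are graded, and products are formed degreewise. In a triangulated category we write $[X,Y]_n=[\Sigma^nX,Y]$. A set $\cX$ is a \emph{set of compact generators} if the functors $[X,-]_*$ for $X\in\cX$ preserve coproducts and jointly detect zero objects. A triangulated equivalence preserves coproducts, cofibres, sets of compact generators, and the graded groups $[X,Y]_*$ with their composition. We write $\simeq_Q$ for a zig-zag of Quillen equivalences.

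For a small dg category $\cR$, let $\rmod\cR$ be the category of right dg modules with the projective model structure, and let $\Hom(X,Y)$ denote its morphism complexes. All modules are fibrant. Cofibrant modules are closed under direct sums, shifts and mapping cones, and $\h_*\Hom(X,Y)=[X,Y]_*$ when $X$ is cofibrant. A set $\cX$ of modules spans a full dg subcategory $\cE(\cX)$, its \emph{endomorphism category}.

\begin{theorem}[Schwede--Shipley, Shipley]\label{morita}\leavevmode
\begin{enumerate}
\item Let $\cC$ be a stable model category which is either spectral, or proper, cofibrantly generated and simplicial. If $\Ho(\cC)$ has a set of compact generators and its morphism groups are rational vector spaces, then $\cC\simeq_Q\rmod\cR$ for some small dg category $\cR$.
\item If $\cX$ is a set of cofibrant compact generators of $\rmod\cR$, then $\rmod\cR\simeq_Q\rmod\cE(\cX)$.
\item A dg functor which is a bijection on objects and a quasi-isomorphism on all morphism complexes induces a Quillen equivalence of module categories.
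\end{enumerate}
\end{theorem}

Part (1) is \cite[Theorem 3.8.2]{SS03} together with \cite[Corollary 2.16]{Shi07}. Parts (2) and (3) go back to Keller \cite{Kel94} on the level of derived categories; see \cite[Theorem 3.6]{Shi02} and \cite[Proposition 3.2]{Toe07} for the forms above. None of these statements involves a group action, and all three are also used in \cite{BR14}.

As in that paper, $\GMQ$ is the rationalised model category of orthogonal $G$-spectra \cite{MM02,Fau08,Bar09,Bar11}. Its weak equivalences are detected by the functors $\pi_*^H(-)\otimes\Q$, where $H$ runs over the open subgroups if $G$ is finite or profinite, and over the closed subgroups if $G=S^1$. We omit $\Sigma^\infty$ from the notation. The orbits $G/H_+$ corepresent these functors and so are compact generators. Thus Theorem \ref{morita}(1) applies to $\GMQ$, and hence also to the category $\cC$ of Theorem \ref{main}.

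\begin{definition}
A \textbf{dg model} for $G$ is a category $\cD=\rmod\cR$ together with a triangulated equivalence $\Phi\colon\Ho(\GMQ)\to\Ho(\cD)$.
\end{definition}

Both $\GMQ$ and $\cC$ are Quillen equivalent to dg models. To prove Theorem \ref{main}, it is therefore enough to show that all dg models for $G$ are Quillen equivalent.

\section{Rigidity for finite and profinite groups}\label{sec:profinite}

This section is the tilting argument of \cite[Section 5.1]{SS03} and \cite{BR14}, in dg form. The calculation in it appears in \cite[Appendix A]{GM95} for finite groups and in \cite[Section 2]{Bar11} for profinite groups.

\begin{theorem}\label{profinite}
If $G$ is finite or profinite, then all dg models for $G$ are Quillen equivalent.
\end{theorem}

\begin{proof}
Let $H$ and $K$ be open subgroups. The Segal--tom Dieck splitting \cite[Proposition 7.10]{Fau08} gives, after rationalisation,
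\[
[G/H_+,G/K_+]_*\cong\pi_*^H(G/K_+)\otimes\Q
\cong\bigoplus_{(L)}\h_*\big(N_HL/L;\,\Q[(G/K)^L]\big).
\]
The sum is over conjugacy classes of open subgroups $L$ of $H$. The groups $N_HL/L$ are finite, so their homology with these coefficients lies in degree zero.

Given a dg model $(\cD,\Phi)$, let $\cE$ be the endomorphism category of cofibrant representatives of the objects $\Phi(G/H_+)$. Let $\cE'$ be the dg subcategory consisting of the elements of positive degree and the cycles of degree zero. By the calculation above, both functors in
\[
\cE\longleftarrow\cE'\longrightarrow\h_0\cE
\]
are quasi-isomorphisms. Theorem \ref{morita} gives $\cD\simeq_Q\rmod\h_0\cE$. Finally, $\Phi$ identifies $\h_0\cE$ with the category of orbits in $\Ho(\GMQ)$, which does not depend on $\cD$.
\end{proof}

\section{Rational \texorpdfstring{$S^1$}{S1}-spectra and their endomorphisms}\label{sec:spectra}

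We write $\bT=S^1$ and work in $\Ho(\TMQ)$, so all homotopy groups are rational. The letter $K$ denotes a closed subgroup of $\bT$, and $H$ always denotes a finite one.

Let $\cP_K$ be the family of proper closed subgroups of $K$, so that $\cF=\cP_\bT$. Let $E\cP_K$ be its universal $\bT$-space and $\tE\cP_K$ the cofibre of $(E\cP_K)_+\to S^0$. The fixed points of $\tE\cP_K$ are contractible for subgroups in $\cP_K$, and are $S^0$ for all other subgroups. The \emph{geometric homotopy groups}
\[
\phi^K_*(X)=\pi_*^K(\tE\cP_K\wedge X)
\]
form a homology theory. We use three textbook facts, for which see \cite[II.9 and V.2]{LMS86} and \cite[Section 3.3]{Sch18}.
\begin{itemize}
\item[(G1)] For a based $\bT$-CW complex $Y$, there is a natural isomorphism $\phi_*^K(Y)\cong\widetilde{\h}_*(Y^K;\Q)$.
\item[(G2)] A map of rational $\bT$-spectra is an equivalence if it induces isomorphisms on all $\phi^K_*$. The same holds for rational $H$-spectra, with $K\leqslant H$.
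\item[(G3)] The degrees on fixed points give a ring isomorphism $\pi_0^H(S^0)\cong\prod_{K\leqslant H}\Q$.
\end{itemize}

\begin{definition}
Let $E=E\cF_+$ and $P=\Sigma^{-1}\tE\cF$, so that there is a cofibre sequence
\begin{equation}\label{sphere}
P\xrightarrow{\ \delta\ }E\longrightarrow S^0 .
\end{equation}
Let $E(\bT/H)$ be the unit sphere of $\mathbb{C}^\infty$, with $z\in\bT$ acting as $z^{|H|}$, and put
\[
\sigma_H=\bT/H_+\wedge\tE\cP_H,\qquad E_H=E(\bT/H)_+\wedge\tE\cP_H .
\]
\end{definition}

These are Greenlees' basic cell and his spectrum $E\langle H\rangle$. The unit spheres of the subspaces $\mathbb{C}^{k+1}$ give a filtration
\[
\sigma_H=E_H^{0}\subset E_H^{1}\subset\cdots\subset E_H
\qquad\text{with}\qquad E_H^{k}/E_H^{k-1}\cong\Sigma^{2k}\sigma_H .
\]
By (G1), the functor $\phi_*^K$ vanishes on $\sigma_H$ and $E_H$ for $K\neq H$. On $H$-fixed points the inclusion $\sigma_H\to E_H$ is $S^1_+\to S^\infty_+$. Hence $\phi_*^H(E_H)$ is $\Q$ in degree $0$, and $\phi_*^H(E_H/\sigma_H)$ is $\Q$ in degree $2$.

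\begin{lemma}\label{cells}
There is a natural isomorphism $[\sigma_H,X]_*\cong\phi_*^H(X)$. The sphere $S^0$ and the $\sigma_H$ form a set of compact generators.
\end{lemma}

\begin{proof}
Let $e\in\pi_0^H(S^0)$ be the idempotent belonging to the factor $K=H$ in (G3). By (G2), the composite $eS^0\to S^0\to\tE\cP_H$ is an equivalence of $H$-spectra. Therefore
\[
[\sigma_H,X]_*\cong[eS^0,X]^H_*\cong e\pi_*^H(X)\cong\pi_*^H(eS^0\wedge X)\cong\phi_*^H(X),
\]
and in particular $\sigma_H$ is compact.

Suppose that $[\sigma_H,X]_*=0$ for all $H$. The map $X\to\tE\cF\wedge X$ is an isomorphism on $\phi_*^\bT$, and every $\phi_*^H$ vanishes on both sides, so it is an equivalence. Thus $\phi_*^\bT(X)\cong[S^0,X]_*$. If this group vanishes as well, then $X=0$ by (G2).
\end{proof}

\begin{lemma}\label{mapsout}
Suppose that $\phi_*^H(Y)$ is concentrated in degree zero. Then $[E_H,Y]_n$ is isomorphic to $\phi_0^H(Y)$ for $n=0,-2,-4,\dots$, and is zero for all other $n$. If $\phi_0^H(Y)\cong\Q$, then some map $E_H\to Y$ induces an isomorphism on $\phi_*^H$.
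\end{lemma}

\begin{proof}
By Lemma \ref{cells}, $[\Sigma^{2k}\sigma_H,Y]_*$ is a copy of $\phi_0^H(Y)$ in degree $-2k$. By induction, each $[E_H^k,Y]_*$ lies in even degrees and the sequences
\[
0\longrightarrow[\Sigma^{2k}\sigma_H,Y]_*\longrightarrow[E_H^{k},Y]_*\longrightarrow[E_H^{k-1},Y]_*\longrightarrow 0
\]
are exact. There is thus no $\lim^1$ term, and the first claim follows on passing to the limit. We also see that every map $\sigma_H\to Y$ extends over $E_H$. An extension of a non-zero map is non-zero on $[\sigma_H,-]_0\cong\phi_0^H$, which gives the second claim.
\end{proof}

The next proposition contains everything that we shall use about $\bT$-spectra.

\begin{proposition}\label{input}\leavevmode
\begin{enumerate}
\item There is an isomorphism $E\cong\bigvee_HE_H$. We have $[E_H,E_H]_*=\Q[c_H]$ with $c_H$ of degree $-2$, and the diagonal maps give a ring isomorphism
\[
\cO:=\prod_H\Q[c_H]\cong[E,E]_* .
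\]
\item The cofibres of $\delta\colon P\to E$ and of the maps $c_H\colon\Sigma^{-2}E_H\to E_H$ form a set of compact generators.
\item We have $[E,P]_*=0$, and $[P,P]_*$ is $\Q$ in degree zero.
\item The left $\cO$-module $M=[P,E]_*$ has projective dimension at most one.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By (G1), $\phi_*^H(E)=\Q$ for all $H$ and $\phi_*^\bT(E)=0$. Lemma \ref{mapsout} provides maps $E_H\to E$, whose sum $\bigvee_HE_H\to E$ is an equivalence by (G2). The same lemma shows that there are no non-zero graded maps from $E_H$ to the wedge of the other summands. So $[E,E]_*=\prod_H[E_H,E_H]_*$.

Applying Lemma \ref{mapsout} and (G2) to $Y=\Sigma^{-2}(E_H/\sigma_H)$ gives $E_H/\sigma_H\cong\Sigma^2E_H$. We define $c_H$ by the resulting cofibre sequence
\begin{equation}\label{cell}
\sigma_H\longrightarrow E_H\xrightarrow{\ c_H\ }\Sigma^2E_H .
\end{equation}
Since $[\sigma_H,E_H]_n=0$ for $n\neq0$, composition with $c_H$ maps $[E_H,E_H]_{n+2}$ onto $[E_H,E_H]_n$ for $n\ne0$. By Lemma \ref{mapsout}, $[E_H,E_H]_*$ is one-dimensional in degrees $0,-2,-4,\dots$ and zero elsewhere. It is therefore $\Q[c_H]$.

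(2) By \eqref{sphere} and \eqref{cell} the cofibres are $S^0$ and $\Sigma^{-1}\sigma_H$, so Lemma \ref{cells} applies.

(3) Every $\phi_*^H$ vanishes on $P$, so $[E,P]_*=0$ by (1) and Lemma \ref{mapsout}. Consequently
\[
[P,P]_*\cong[\tE\cF,\tE\cF]_*\cong[S^0,\tE\cF]_*=\phi_*^\bT(S^0)=\Q .
\]

(4) Let $e_H\in\cO$ be the unit of the factor $\Q[c_H]$. Following Greenlees, call an $\cO$-module $N$ \emph{$\cF$-finite} if $N=\bigoplus_He_HN$. This property passes to submodules and quotients. Each $e_HN$ is a module over $e_H\cO=\Q[c_H]$, which is a graded principal ideal domain and is projective over $\cO$. Hence every $\cF$-finite module has projective dimension at most one, and every $\cF$-finite ideal is projective.

As $S^0$ is compact, $[S^0,E]_*=\bigoplus_H[S^0,E_H]_*$ is $\cF$-finite. So are the kernel and the image of the $\cO$-linear map $\alpha\colon[S^0,E]_*\to[E,E]_*=\cO$ induced by $E\to S^0$. Applying $[-,E]_*$ to \eqref{sphere} gives an exact sequence of $\cO$-modules
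\[
0\longrightarrow\cO/\im\alpha\longrightarrow M\longrightarrow\Sigma\ker\alpha\longrightarrow0 .
\]
Both outer terms have projective dimension at most one, and hence so does $M$.
\end{proof}

\section{\texorpdfstring{$S^1$}{S1}-equivariant rigidity}\label{sec:circle}

We first define a dg category using only $\Ho(\TMQ)$. By Proposition \ref{input}(4) we can fix a resolution
\[
0\longrightarrow F_1\longrightarrow F_0\xrightarrow{\ \varepsilon\ }M\longrightarrow0
\]
by projective $\cO$-modules. We also fix an element $x\in F_0$ of degree zero with $\varepsilon(x)=\delta$. Let $F$ be the dg $\cO$-module $F_0\oplus\Sigma F_1$ whose differential is the inclusion of $F_1$ in $F_0$, so that $\h_*F=M$.

\begin{definition}
Let $A$ be the dga
\[
A=\begin{pmatrix}\cO&F\\0&\Q\end{pmatrix},
\quad\text{with idempotents}\quad
u=\begin{pmatrix}1&0\\0&0\end{pmatrix},\quad
v=\begin{pmatrix}0&0\\0&1\end{pmatrix}.
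\]
We regard $e_H$, $c_H$ and $x$ as cycles of $A$. Left multiplication gives maps of right $A$-modules
\[
x\colon vA\longrightarrow uA
\qquad\text{and}\qquad
c_H\colon\Sigma^{-2}e_HA\longrightarrow e_HA\quad(H\in\cF).
\]
Let $\cX$ be the set of their mapping cones.
\end{definition}

Now let $(\cD,\Phi)$ be any dg model for $\bT$. Choose cofibrant representatives $P'$ of $\Phi(P)$ and $E'_H$ of $\Phi(E_H)$, and put
\[
E'=\bigoplus_HE'_H,\qquad W=E'\oplus P'.
\]
Since $\Phi$ preserves coproducts, $E'$ represents $\Phi(E)$, compatibly with the splittings. We use $\Phi$ to identify the homology of the morphism complexes between these objects with the groups of Proposition \ref{input}.

\begin{proposition}\label{formal}
There is a quasi-isomorphism of dgas $\rho\colon A\to\Hom(W,W)$ which sends $u$, $v$ and $e_H$ to the projections onto $E'$, $P'$ and $E'_H$, and sends $x$ and $c_H$ to cycles representing $\Phi(\delta)$ and $\Phi(c_H)$.
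\end{proposition}

\begin{proof}
We define $\rho$ one entry at a time, using
\[
\Hom(W,W)=\begin{pmatrix}\Hom(E',E')&\Hom(P',E')\\ \Hom(E',P')&\Hom(P',P')\end{pmatrix}.
\]
In the bottom row we take the zero map and the unit map. They are quasi-isomorphisms by Proposition \ref{input}(3).

The algebra $\Q[c_H]$ is the free associative algebra on $c_H$. So a choice of cycle representing $\Phi(c_H)$ defines a map of dgas $\Q[c_H]\to\Hom(E'_H,E'_H)$. In the top left corner we take the product of these maps, followed by the inclusion of the diagonal endomorphisms:
\[
\cO\longrightarrow\prod_H\Hom(E'_H,E'_H)\longrightarrow\Hom(E',E').
\]
This is a map of dgas, and on homology it is the isomorphism of Proposition \ref{input}(1).

Through this map, $C=\Hom(P',E')$ becomes a left dg $\cO$-module with homology $M$. Its differential is $\cO$-linear, because $\cO$ consists of cycles of even degree. As $F_0$ is projective, $\varepsilon$ lifts to an $\cO$-linear map $\rho_0$ from $F_0$ to the cycles of $C$. This map carries $F_1$ into the boundaries. As $F_1$ is projective, there is an $\cO$-linear map $\rho_1\colon\Sigma F_1\to C$ with $d\rho_1(\Sigma y)=\rho_0(y)$ for all $y\in F_1$. In the top right corner we take $(\rho_0,\rho_1)\colon F\to C$. It is a map of dg $\cO$-modules which induces the identity of $M$ on homology. In particular, the image of $x$ represents $\Phi(\delta)$.

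The only products in $A$ are the multiplication of $\cO$, its action on $F$, and multiplication by scalars. So the four entries form a map of dgas, and each entry is a quasi-isomorphism.
\end{proof}

\begin{theorem}\label{circle}
Every dg model $\cD$ for $\bT$ is Quillen equivalent to $\rmod\cE(\cX)$.
\end{theorem}

\begin{proof}
The map $\rho$ is a left action of $A$ on $W$. It defines a dg functor
\[
T=-\otimes_AW\colon\rmod A\longrightarrow\cD,
\]
which commutes with shifts and mapping cones. Let $e$ and $f$ be any of the idempotents $u$, $v$, $e_H$. Then $T(eA)=\rho(e)W$, and the map that $T$ induces on $\Hom(eA,fA)$ is
\[
fAe\longrightarrow\rho(f)\Hom(W,W)\rho(e).
\]
This is a direct summand of $\rho$, hence a quasi-isomorphism. Applying the five lemma once in each variable, we find that
\[
T\colon\Hom(X,Y)\longrightarrow\Hom(TX,TY)
\]
is a quasi-isomorphism for all $X,Y\in\cX$.

The objects $TX$ for $X\in\cX$ are the mapping cones of $\rho(x)\colon P'\to E'$ and of the maps $\rho(c_H)\colon\Sigma^{-2}E'_H\to E'_H$. They are cofibrant. Since $\Phi$ is triangulated, they are isomorphic in $\Ho(\cD)$ to the images under $\Phi$ of the cofibres of $\delta$ and of the $c_H$. By Proposition \ref{input}(2) they are compact generators. Parts (2) and (3) of Theorem \ref{morita} now give
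\[
\cD\simeq_Q\rmod\cE(T\cX)\simeq_Q\rmod\cE(\cX).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Section \ref{sec:morita}, each of $\GMQ$ and $\cC$ is Quillen equivalent to a dg model for $G$. If $G$ is finite or profinite, these two dg models are Quillen equivalent by Theorem \ref{profinite}. If $G=S^1$, they are Quillen equivalent by Theorem \ref{circle}, because $\cE(\cX)$ was defined without reference to a model.
\end{proof}

\section{Formality and rigidity}\label{sec:formality}

Barnes and Roitzheim point out in \cite[Section 6]{BR14} that their proof is a formality argument for finite and profinite groups, but not for the circle. They raise the possibility of using instead the formality of the Greenlees--Shipley diagram of commutative rings
\[
\Q\longrightarrow t_*^{\cF}\longleftarrow\cO ,
\]
where $t_*^{\cF}$ is obtained from $\cO$ by inverting the Euler classes. They leave open how this diagram could be found within the triangulated category.

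The proof above does this in a modified form. It is known from \cite{Gre99} that $M\cong t_*^{\cF}$, although we have not needed this. The three terms of the diagram are thus the three non-zero entries of the matrix ring $[E\vee P,E\vee P]_*$, with the middle term appearing only as a bimodule. The map $\varepsilon$ induces a quasi-isomorphism of dgas $A\to\h_*A$, so Proposition \ref{formal} shows that the endomorphism dga of $E\vee P$ is formal in every dg model. No commutativity is required, because the chosen cycles act on different summands of $E'$. The Massey products of \cite{Shi02} arise only on passing to the mapping cones, and by then the comparison of models has already been made.

\end{document}
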